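\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Borel transform of the Riemann--Siegel expansion]{The Borel transform of the Riemann--Siegel expansion:\\ a natural boundary and an exact summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Riemann--Siegel expansion of the zeta function is not resurgent in the sense of \'Ecalle. For every value of its fractional parameter, its Borel transform continues analytically to a slit half-plane and has the whole line $\Re\xi=\pi$ as a natural boundary. We find all the directions in which the expansion is Borel summable and evaluate the sums in closed form. From these sums we recover the zeta function on the critical line exactly. The method also gives a proof of Berry's formula for the late coefficients.
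\end{abstract}
\maketitle

\section{Introduction and main results}

Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function, where $\theta(t)=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. For $t>0$ put
\begin{equation}\label{param}
a=\sqrt{\frac{t}{2\pi}},\qquad s=\frac12+it,\qquad N=\lfloor a\rfloor,\qquad z=1-2(a-N).
\end{equation}
The Riemann--Siegel formula (see \cite{Siegel}, \cite[Chapter 7]{Edwards}, \cite{Gabcke}) states that, as $t\to+\infty$,
\begin{equation}\label{RS}
Z(t)-2\sum_{n=1}^N\frac{\cos(\theta(t)-t\log n)}{\sqrt n}\sim\frac{(-1)^{N-1}}{\sqrt a}\sum_{r=0}^\infty\frac{C_r(z)}{a^r}.
\end{equation}
The coefficients are real entire functions satisfying $C_r(-z)=(-1)^rC_r(z)$. They begin with
\[
C_0(z)=\frac{\cos\pi(\frac12z^2+\frac38)}{\cos\pi z},\qquad C_1=\frac{C_0'''}{12\pi^2},\qquad C_2=\frac{C_0''}{16\pi^2}+\frac{C_0^{(6)}}{288\pi^4}.
\]
By the \emph{Riemann--Siegel series} we mean $\sum C_r(z)a^{-r}$, with $z\in[-1,1]$ held fixed.

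Gabcke \cite{Gabcke} and Arias de Reyna \cite{Arias} gave explicit error bounds for \eqref{RS}, and the formula has been generalised in \cite{FL,OS}. Berry \cite{Berry} (see also \cite{BK}) studied it in the spirit of Dingle \cite{Dingle}. He derived the series by formal manipulation of the divergent Dirichlet series, and obtained a formula for its late coefficients by non-rigorous methods. The central claim of Dingle's theory is that a divergent expansion is an exact code for the function it represents. It is natural to ask whether this is so for \eqref{RS}, and how the code is to be read.

For the classical special functions the code is read by Borel summation. Their expansions are resurgent in \'Ecalle's sense \cite{Ecalle,MS}: the Borel transform can be continued indefinitely around isolated singularities. This property lies behind the exact remainder formulas of Berry and Howls \cite{BH}, of Boyd \cite{Boyd} for the gamma function, and of Nemes \cite{Nemes1} for the incomplete gamma function. It also holds for Euler--Maclaurin expansions under mild hypotheses \cite{CG}. In \cite{Nemes2}, Nemes treated the incomplete gamma function in its transition region. He asked for a general theory of transitional expansions, and expected the Borel transform to be its main tool. The Riemann--Siegel series is an expansion of this kind: a saddle point stays at a bounded scaled distance from a row of poles, and $z$ records its position.

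In this paper we show that the Riemann--Siegel series is not resurgent, and that it nevertheless determines $Z(t)$ exactly. Its Borel transform with respect to $t$ is
\begin{equation}\label{Bdef}
B(\xi,z)=\frac1\xi\sum_{r=1}^\infty\frac{C_r(z)}{\Gamma(r/2)}(2\pi\xi)^{r/2}.
\end{equation}
Changing the sign of $\xi^{1/2}$ has the same effect as changing the sign of $z$. We know of no earlier description of the singularities of this function.

\begin{theorem}\label{thm1}
Let $-1\le z\le1$. The series \eqref{Bdef} converges for $0<|\xi|<\pi$. For either determination of $\xi^{1/2}$, its sum continues analytically along rays from the origin throughout
\[
\Omega=\{\xi:\Re\xi<\pi\}\setminus(-\infty,-2\pi].
\]
The point $-2\pi$ and every point of the line $\Re\xi=\pi$ are singular. Thus this line is a natural boundary of $B(\xi,z)$.
\end{theorem}

In particular, the series diverges for every $a$ and $z$. It has no Borel sum in the direction $\arg\xi=0$, which corresponds to the critical line, and it has no lateral Borel sums there either.

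We call the series \emph{Borel summable in the direction} $\alpha$ if $B(\xi,z)$ continues analytically along the ray $\arg\xi=\alpha$ and grows at most exponentially on it. To describe the sums, we keep the relations $t=2\pi a^2$ and $s=\frac12+it$ for complex $a$. For $-\frac\pi4<\arg a<\frac{3\pi}4$ define
\begin{equation}\label{Edef}
E(t)=\left(\frac{\sqrt{2\pi}\,(-it)^{-it}e^{it}}{\Gamma(\frac12-it)}\right)^{1/2},\qquad e^{i\Theta}=E(t)\,a^{it}e^{-\pi ia^2-\pi i/8},
\end{equation}
where the root is chosen so that $E(t)\to1$ at infinity. For $0<\arg a<\frac{3\pi}4$ let
\begin{equation}\label{Sdef}
S(a,z)=\sqrt a\,\Biggl(e^{i\Theta}\sum_{j\ge0}(-1)^j\frac{e^{\pi ix_j^2}}{x_j^{s}}-e^{-i\Theta}\sum_{j<0}(-1)^j\frac{e^{-\pi ix_j^2}}{x_j^{1-s}}\Biggr),\qquad x_j=a+j+\frac{1+z}2,
\end{equation}
with principal powers. Both series converge geometrically. Since $(-1)^je^{\pm\pi ij^2}=1$, they are Lerch transcendents up to elementary factors.

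\begin{theorem}\label{thm2}
Let $-1\le z\le1$ and $|\alpha|\le\pi$. The Riemann--Siegel series is Borel summable in the direction $\alpha$ if and only if $\frac\pi2\le|\alpha|<\pi$. If $-\pi<\alpha\le-\frac\pi2$ and $|2\arg a+\alpha|<\frac\pi2$, then
\begin{equation}\label{Borelsum}
C_0(z)+\int_0^{\infty e^{i\alpha}}e^{-t\xi}B(\xi,z)\,d\xi=S(a,z),
\end{equation}
and the integral converges absolutely. The sums for positive $\alpha$ follow by complex conjugation.
\end{theorem}

The half-plane of convergence for $\alpha=-\frac\pi2$ is $\Im t>0$, so the critical line is on its edge. The next theorem shows that the Borel sum is unbounded near every real point at which \eqref{RS} is meant to be used, and that its finite part there yields $Z(t)$.

\begin{theorem}\label{thm3}
Let $t>0$, let $a,s,N,z$ be given by \eqref{param}, and write $\theta=\theta(t)$. For $\varepsilon>0$ put
\[
S_\varepsilon=C_0(z)+\int_0^{-i\infty}e^{-2\pi(a+i\varepsilon)^2\xi}B(\xi,z)\,d\xi .
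\]
Then
\begin{align*}
Z(t)=\;&2\sum_{n=1}^N\frac{\cos(\theta-t\log n)}{\sqrt n}-ie^{-\pi t+i\theta}\sum_{n=1}^N\frac1{n^s}\\
&+\lim_{\varepsilon\to0+}\left((-1)^{N-1}\sqrt{\frac{1-ie^{-\pi t}}a}\;S_\varepsilon-ie^{-\pi t-i\theta}\frac{\Gamma(s)}{(2\pi\varepsilon)^s}\right).
\end{align*}
\end{theorem}

This is a Riemann--Siegel formula without an error term, valid for every $t>0$. Apart from finite sums and gamma factors, it uses only the numbers $C_r(z)$ at the single value of $z$ that belongs to $t$.

Our last result is the formula that Berry \cite{Berry} found formally.

\begin{theorem}\label{thm4}
As $r\to+\infty$, uniformly for $-1\le z\le 1$,
\[
C_r(z)=\frac{\Gamma(r/2)}{(\pi\sqrt2)^{r+1}}\Bigl(f(r,z)+\OO(r^{-1/2})\Bigr),
\]
where
\[
f(r,z)=\sum_{m=0}^\infty(-1)^{m(m-1)/2}e^{-(m+\frac12)^2}\times
\begin{cases}\sin\bigl((2m+1)\sqrt r\bigr)\cos\bigl((m+\frac12)\pi z\bigr)&\text{if $r$ is even},\\[2pt]
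\cos\bigl((2m+1)\sqrt r\bigr)\sin\bigl((m+\frac12)\pi z\bigr)&\text{if $r$ is odd}.\end{cases}
\]
\end{theorem}

All four theorems rest on an exact integral representation, which is proved in Section \ref{sec2}. In Section \ref{sec3} we continue the Borel transform and compute the Borel sums. Section \ref{sec4} establishes the singularities and completes the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorems \ref{thm3} and \ref{thm4} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Proof of an exact representation}\label{sec2}

Throughout, $-1\le z\le1$, $\omega=e^{\pi i/4}$ and $\kappa=e^{-\pi i/8}/(2i)$. For a function $g$ of $a$ (or of $t$), we write $\wt g(a)=\overline{g(\bar a)}$. Closed subsectors do not include the vertex.

\subsection{Notation and elementary estimates}
By Stirling's formula, $E$ and $1/E$ are bounded in closed subsectors of $-\frac\pi2<\arg t<\frac{3\pi}2$, and $E(t)=1+\OO(1/t)$ there. We regard $E$ as a function on the plane cut along the negative imaginary axis. From $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ for real $t$, and analytic continuation,
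\begin{equation}\label{EE}
E(t)\wt E(t)=(1+e^{\mp2\pi t})^{1/2}\qquad\text{for }\pm\Re t>0.
\end{equation}
Definition \eqref{Edef} can be rewritten as
\begin{equation}\label{Theta}
e^{-2i\Theta}=\Gamma(1-s)(2\pi)^{s-1}e^{-\pi i(s-1)/2}.
\end{equation}
For $t>0$ we have $e^{-2i\theta}=2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi s}2$ and $e^{\pi is}=ie^{-\pi t}$. Hence
\begin{equation}\label{Thetatheta}
e^{i\Theta}=(1-ie^{-\pi t})^{1/2}e^{i\theta(t)}\qquad(t>0),
\end{equation}
the sign being fixed by letting $t\to+\infty$.

Let $\psi(y)=\frac12(y^2-1)-\log y$, so that $\psi(y)\ge0$ for $y>0$. For $u\notin(-\infty,-1]$ put
\begin{equation}\label{hdef}
h(u)=\frac{\psi(1+u)}{u^2}=\frac12+\int_0^1\frac{x\,dx}{1+xu}.
\end{equation}
We shall need the inequalities
\begin{equation}\label{hineq}
\Re h(u)\ge0,\qquad -\frac{\Im h(u)}{\Im u}\ge\frac1{3(1+|u|)^2}\quad(\Im u\ne0).
\end{equation}
The second is immediate from \eqref{hdef}. The first follows from the minimum principle, since $\Re h$ tends to $\frac12$ at infinity, to $+\infty$ at $-1$, and to $\psi(y)/(1+y)^2$ at the point $-1-y$ of the cut.

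Define $\Phi^\pm(a,v)=(1+v/a)^{-1/2}\exp\bigl(\pm2\pi iv^2h(v/a)\bigr)$. In terms of $x=a+v$,
\begin{equation}\label{Phix}
\Phi^+(a,v)=(x/a)^{-s}e^{\pi i(x^2-a^2)},\qquad\Phi^-(a,v)=(x/a)^{s-1}e^{-\pi i(x^2-a^2)}.
\end{equation}
The function $\sec\pi(v-\frac z2)$ has poles at $v_j=j+\frac{1+z}2$, $j\in\mathbb Z$, with residues $(-1)^{j+1}/\pi$. Let $\mathscr L$ be the line $\omega\mathbb R$, oriented upwards, in which the segment $|v|\le\frac14\min(1,|a|)$ is replaced by a semicircle. The semicircle passes to the right of $0$ if $z\ge0$ and to the left if $z<0$, so $\mathscr L$ crosses the real axis between $v_{-1}$ and $v_0$. Set
\begin{align*}
F(a,z)&=\kappa\int_{\mathscr L}\frac{\Phi^+(a,v)}{\cos\pi(v-\frac z2)}\,dv,&&|\arg a|<\tfrac\pi4,\\
G(a,z)&=\kappa a\int_0^{+\infty}\frac{y^{-1/2}e^{it\psi(y)}}{\cos\pi(a(1+y)+\frac z2)}\,dy,&&0<\arg a<\tfrac\pi2,
\end{align*}
and, for $\Im a>0$,
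\[
D^+(a,z)=e^{-\pi i/8}\sum_{j\ge0}(-1)^j\Phi^+(a,v_j),\qquad D^-(a,z)=e^{\pi i/8}\sum_{j<0}(-1)^j\Phi^-(a,v_j).
\]
By \eqref{Phix}, the function \eqref{Sdef} is $S=ED^+-E^{-1}D^-$.

\begin{lemma}\label{lem1}
The functions $F$, $G$ and $D^\pm$ are holomorphic in the sectors where they are defined, and $|G(a,z)|\le|a|/(2\Im a)$. In closed subsectors, $F=\OO(1)$ and $D^\pm=\OO(1+|a|^{1/3})$, uniformly in $z$.
\end{lemma}

\begin{proof}
The bound for $G$ follows from $|e^{it\psi(y)}|\le1$, $|\cos w|\ge|\Im w|$ and $\int_0^\infty y^{-1/2}(1+y)^{-1}dy=\pi$.

On $\mathscr L$, the first inequality in \eqref{hineq} gives $\Phi^+=\OO((1+|v/a|)^{-1/2})$, while the secant is $\OO((1+|v|^{-1})e^{-2|v|})$. Since $|v|\ge\frac14\min(1,|a|)$ on $\mathscr L$, the integral of the product is bounded.

For $\Im a>0$ and $\pm v\ge0$, the second inequality in \eqref{hineq} gives
\begin{equation}\label{Phibound}
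|\Phi^\pm(a,v)|\le\Bigl|1+\frac va\Bigr|^{-1/2}\exp\left(-\frac{2\pi|v|^3\,\Im a}{3(|a|+|v|)^2}\right).
\end{equation}
In a closed subsector this is $\OO\bigl((1+|v/a|)^{-1/2}\exp(-c\min(|v^3/a|,|av|))\bigr)$ with some $c>0$. The sum over the points $v_j$ is therefore $\OO(1)$ for $|a|\le1$ and $\OO(|a|^{1/3})$ for $|a|\ge1$. In each case the convergence is locally uniform, which gives holomorphy.
\end{proof}

For $|\arg a|<\frac\pi4$ put
\[
U=EF+E^{-1}\wt F.
\]
The Riemann--Siegel integral formula (\cite{Siegel}, \cite[\S7.9]{Edwards}) asserts that
\[
Z(t)=2\Re\left(e^{i\theta(t)}\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{2i\sin\pi x}\,dx\right),
\]
where the path is a line of slope $1$, oriented downwards, that crosses the real axis between $0$ and $1$. Move the path past the poles $1,\dots,N$, and substitute $x=a+v$, so that $\sin\pi x=(-1)^N\cos\pi(v-\frac z2)$. Using \eqref{Thetatheta} and Lemma \ref{lem1}, we find that under \eqref{param}
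\begin{equation}\label{ZU}
Z(t)-2\sum_{n=1}^N\frac{\cos(\theta(t)-t\log n)}{\sqrt n}=\frac{(-1)^{N-1}}{\sqrt a}\bigl(U(a,z)+\OO(e^{-\pi t})\bigr).
\end{equation}

\subsection{The connection between the series and the integrals}
The following lemma is related to Lerch's functional equation \cite{Lerch}. Its last step adapts the device by which Riemann derived the integral formula just quoted.

\begin{lemma}\label{lem2}
If $0<\arg a<\frac\pi4$, then $U(a,z)-S(a,z)=ie^{-\pi t}E(t)G(a,z)$.
\end{lemma}

\begin{proof}
We work with $x=a+v$ and \eqref{Phix}. The poles lie on the line $\Im x=\Im a$, and $\Re s<\frac12$. Fix $d$ with $0<d<\Im a$.

Deform the lower half of the path of $F$ so that it comes from infinity to $x=0$ along the lower bank of the cut $x=-ay$, $y>0$. On this bank $\log(x/a)=\log y-\pi i$, so it contributes $e^{\pi is}G=ie^{-\pi t}G$. The rest of the path runs from $0$ to $\infty\omega$. Push it down across the poles $x_j$, $j\ge0$, to a path $\mathscr P^+$ in the strip $0\le\Im x\le d$ that ends along the line $\Im x=d$. This is permitted because $|e^{\pi ix^2}|=e^{-2\pi\Re x\,\Im x}$. We obtain
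\[
E\bigl(F-ie^{-\pi t}G\bigr)=ED^++\frac{\sqrt a}{2i}e^{i\Theta}I^+,\qquad I^+=\int_{\mathscr P^+}\frac{x^{-s}e^{\pi ix^2}\,dx}{\cos\pi(x-a-\frac z2)}.
\]
The path of $\wt F$ is the indented line $a+\bar\omega\mathbb R$. Push its upper part down across the poles $x_j$, $j<0$. The new path $\mathscr P^-$ follows $\Im x=d$ from $-\infty+id$ until it meets $a+\bar\omega\mathbb R$, and then follows that line. This gives
\[
E^{-1}\wt F=-E^{-1}D^--\frac{\sqrt a}{2i}e^{-i\Theta}I^-,\qquad I^-=\int_{\mathscr P^-}\frac{x^{s-1}e^{-\pi ix^2}\,dx}{\cos\pi(x-a-\frac z2)}.
\]
It remains to prove that $I^+=e^{-2i\Theta}I^-$.

For $\Im x\le d$ the secant is a uniformly convergent series in the functions $e^{-2\pi i\mu x}$, $\mu=\frac12,\frac32,\dots$. We integrate term by term and straighten the paths. It is then enough to show that, for these $\mu$,
\begin{equation}\label{parseval}
\int_0^{\infty\omega}x^{-s}e^{\pi ix^2-2\pi i\mu x}dx=e^{-2i\Theta}\int_{\omega+\bar\omega\mathbb R}u^{s-1}e^{-\pi iu^2-2\pi i\mu u}du.
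\end{equation}
On the left, insert the Gaussian integral
\[
e^{\pi ix^2-2\pi i\mu x}=\omega e^{-\pi i\mu^2}\int_{\omega+\bar\omega\mathbb R}e^{-\pi iu^2-2\pi i\mu u+2\pi iux}du.
\]
Here $\omega e^{-\pi i\mu^2}=1$, because odd squares are congruent to $1$ modulo $8$. The double integral converges absolutely, since $\Re(iux)=-|x|$. Integration in $x$ gives $\Gamma(1-s)(-2\pi iu)^{s-1}$, which equals $e^{-2i\Theta}u^{s-1}$ by \eqref{Theta}. This proves \eqref{parseval}.
\end{proof}

\subsection{The representation}
Choose angles
\[
0<\varphi_1\le\tfrac\pi8,\qquad\tfrac\pi4<\varphi_2<\tfrac{3\pi}4,\qquad\varphi_3=-\tfrac\pi8.
\]
Let $H(a,z)$ be equal to $\wt S$ for $\varphi_2-\pi<\arg a<\varphi_3$, to $U$ for $\varphi_3<\arg a<\varphi_1$, and to $S$ for $\varphi_1<\arg a<\varphi_2$. In the opposite half-plane, put $H(a,z)=H(-a,-z)$. Let $J_k(b,z)$ be the value of $H$ on the clockwise side of the ray $\arg b=\varphi_k$ minus its value on the other side. From now on $\tau=2\pi b^2$.

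Since $\Phi^\pm(-a,-v)=\Phi^\pm(a,v)$, the substitution $j\mapsto-1-j$ shows that $\wt{D^\pm}(-a,-z)=-D^\mp(a,z)$. Hence $\wt S(-a,-z)=\wt E^{-1}D^+(a,z)-\wt ED^-(a,z)$. Together with Lemma \ref{lem2}, this gives
\begin{equation}\label{jumps}
\begin{aligned}
J_1&=ie^{-\pi\tau}EG,\\
J_2&=(E\wt E-1)\bigl(\wt E^{-1}D^++E^{-1}D^-\bigr),\\
J_3&=ie^{-\pi\tau}\wt E\wt G-(E\wt E-1)\bigl(\wt E^{-1}F-E^{-1}\wt F\bigr),
\end{aligned}
\end{equation}
where $E,\wt E$ are evaluated at $\tau$ and the other functions at $(b,z)$. By Lemma \ref{lem1} and \eqref{EE}, on and near the respective rays,
\begin{equation}\label{Jbounds}
J_1=\OO\bigl(\varphi_1^{-1}|e^{-\pi\tau}|\bigr),\qquad J_2=\OO\bigl((1+|b|^{1/3})|e^{2\pi\tau}|\bigr),\qquad J_3=\OO\bigl(|e^{-\pi\tau}|\bigr).
\end{equation}
The implied constants depend at most on $\varphi_2$. We now apply the Cauchy--Heine transform (see, e.g., \cite{Balser}).

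\begin{proposition}\label{prop}
Away from the six rays $\pm e^{i\varphi_k}[0,\infty)$,
\begin{equation}\label{CH}
H(a,z)=C_0(z)+\frac1{2\pi i}\sum_{k=1}^3\int_0^{\infty e^{i\varphi_k}}\left(\frac{J_k(b,z)}{a-b}-\frac{J_k(b,-z)}{a+b}\right)db.
\end{equation}
Moreover, for $r\ge1$,
\begin{equation}\label{Cr}
C_r(z)=\frac1{2\pi i}\sum_{k=1}^3\int_0^{\infty e^{i\varphi_k}}b^{r-1}\bigl(J_k(b,z)+(-1)^rJ_k(b,-z)\bigr)db.
\end{equation}
\end{proposition}

\begin{proof}
Each $J_k$ is holomorphic in a sector around its ray, so the rays may be turned slightly. Turning them shows that the integral term in \eqref{CH} has the same jumps as $H$, and that it is $\OO(\log(1/|a|))$ at the origin and $\OO(1/|a|)$ at infinity. Its difference from $H$ therefore extends to an entire function. This function is $\OO(|a|^{1/3})$ by Lemma \ref{lem1}, so it is constant.

Expand $1/(a\mp b)$ in powers of $b/a$ with remainder. It follows that $U(a,z)$ has an asymptotic expansion in powers of $1/a$ as $a\to+\infty$. Its coefficients are the constant just found and the right-hand sides of \eqref{Cr}. For $-1<z\le1$, let $a$ run through the values $N+\frac{1-z}2$, and compare \eqref{ZU} with \eqref{RS}. By the uniqueness of asymptotic expansions, these coefficients are the $C_r(z)$. The case $z=-1$ follows from the case $z=1$ by symmetry.
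\end{proof}

\section{Continuation of the Borel transform and the Borel sums}\label{sec3}

Consider the entire function
\[
M(y)=\sum_{r=1}^\infty\frac{y^r}{\Gamma(r/2)}=\frac y{\sqrt\pi}+\frac{2y^2}{\sqrt\pi}\int_0^{+\infty}e^{-x^2+2xy}dx.
\]
It satisfies
\begin{equation}\label{M}
M(y)+M(-y)=2y^2e^{y^2},\qquad|M(y)|\le|y|+|y|^2\quad\text{if }\Re y\le0.
\end{equation}
Consequently $|M(y)|\le|y|+|y|^2(1+2|e^{y^2}|)$ for all $y$. Substituting \eqref{Cr} into \eqref{Bdef}, we get, for small $\xi$,
\begin{equation}\label{Bint}
\xi B(\xi,z)=\frac1{2\pi i}\sum_{k=1}^3\int_0^{\infty e^{i\varphi_k}}\Bigl(J_k(b,z)M\bigl(b\sqrt{2\pi\xi}\bigr)+J_k(b,-z)M\bigl(-b\sqrt{2\pi\xi}\bigr)\Bigr)\frac{db}b.
\end{equation}
By \eqref{Jbounds}, the three integrals are holomorphic functions of $\xi^{1/2}$ when, respectively,
\begin{equation}\label{halfplanes}
\Re\bigl((\xi-\pi)e^{2i\varphi_1}\bigr)<0,\qquad\Re\bigl((\xi+2\pi)e^{2i\varphi_2}\bigr)<0,\qquad\Re\bigl((\xi-\pi)e^{-\pi i/4}\bigr)<0.
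\end{equation}
These conditions define a convex neighbourhood of the origin. Every point of $\Omega$ with $\Im\xi\le0$ lies in it if $\varphi_1$ is small enough and $\varphi_2$ is suitably chosen. The points with $\Im\xi>0$ are reached by complex conjugation, since the $C_r(z)$ are real. This proves the continuation to $\Omega$ in Theorem \ref{thm1}, and with it the convergence of \eqref{Bdef} for $0<|\xi|<\pi$.

Next we prove \eqref{Borelsum}. Suppose first that $-\pi<\alpha<-\frac\pi2$, and choose the angles so that $\alpha+2\varphi_1<-\frac\pi2$ and $\alpha+2\varphi_2>\frac\pi2$. For $\arg\xi=\alpha$ we then have $\Re(\xi\tau)\le0$ on all three rays. Thus \eqref{halfplanes} holds, and every value $M(y)$ in \eqref{Bint} is at most $|y|+3|y|^2$ in modulus. If $|2\arg a+\alpha|<\frac\pi2$, then
\[
\int_0^{\infty e^{i\alpha}}e^{-t\xi}M\bigl(\pm b\sqrt{2\pi\xi}\bigr)\frac{d\xi}{b\,\xi}=\frac{\pm1}{a\mp b}.
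\]
This follows by termwise integration when $\Re(te^{i\alpha})$ is large, and by analytic continuation otherwise. By Fubini's theorem and \eqref{CH}, the left-hand side of \eqref{Borelsum} is $H(a,z)$. Since $\varphi_1<\arg a<\varphi_2$, this is $S(a,z)$.

To reach $\alpha=-\frac\pi2$, let $-\frac{3\pi}4\le\arg\xi\le-\frac\pi2$ and $|\xi|\ge1$. Use \eqref{Bint} with $\varphi_1=1/(4|\xi|)$ and $\varphi_2=\frac{5\pi}8$. On the second and third rays, $\Re(\xi\tau)\le0$. On the first, $\Re(\xi\tau)\le\frac12|\tau|$ and $\Re(\pi\tau)\ge2|\tau|$. Hence $B(\xi,z)=\OO(|\xi|)$ in this closed sector, by \eqref{Jbounds}. We may therefore rotate the ray in \eqref{Borelsum} from $\alpha=-\frac{3\pi}4$ to $\alpha=-\frac\pi2$ when $\frac\pi4<\arg t<\pi$. Both sides of the resulting identity are holomorphic for $0<\arg t<\pi$, so it holds in that half-plane.

This proves \eqref{Borelsum} and the summability for $\frac\pi2\le|\alpha|<\pi$. In any other direction the ray meets $-2\pi$ or the line $\Re\xi=\pi$. The rest of Theorem \ref{thm2} therefore follows from Theorem \ref{thm1}.

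\section{The singularities of the Borel transform}\label{sec4}

Because $z$ is arbitrary in $[-1,1]$, it suffices to consider one determination of $\xi^{1/2}$.

\subsection{The natural boundary}
The singular points on the line $\Re\xi=\pi$ form a closed set that is invariant under conjugation. So it is enough to show that
\[
\xi_0=\pi-i\gamma,\qquad\gamma>0,
\]
is singular for the principal determination. We shall reduce $B$ near $\xi_0$ to a Dirichlet series with variable coefficients and growing gaps between its exponents.

\subsubsection*{Step 1: the singular part}
In \eqref{Bint} take $\varphi_2=\frac\pi2$. The second and third conditions in \eqref{halfplanes} then hold on the segment $[0,\xi_0]$. In the first integral write $M(y)=2y^2e^{y^2}-M(-y)$ with $y=b\sqrt{2\pi\xi}$. By \eqref{M}, the terms containing $M(-y)$ are holomorphic for $\Re\xi>0$. Hence $B$ differs by a function holomorphic near $(0,\xi_0]$ from
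\[
L(\xi)=2\int_0^{\infty e^{i\varphi_1}}e^{(\xi-\pi)\tau}E(\tau)G(b,z)\,b\,db.
\]
This formula defines a holomorphic function for $\Re\xi<\pi$, provided $\varphi_1$ is taken small enough in terms of $\xi$. We must show that $L$ does not continue analytically to a neighbourhood of $\xi_0$.

Insert the definition of $G$, change the order of integration, and put $w=b(1+y)$. The result is
\begin{equation}\label{LK}
L(\xi)=2\kappa\int_0^{+\infty}\frac{K(q(\xi,y),y)}{y^{1/2}(1+y)^3}\,dy,\qquad q(\xi,y)=2\pi\,\frac{\pi-\xi-i\psi(y)}{(1+y)^2},
\end{equation}
where
\begin{equation}\label{Kdef}
K(q,y)=\int_0^{\infty e^{i\beta}}E\left(\frac{2\pi w^2}{(1+y)^2}\right)\frac{w^2e^{-qw^2}}{\cos\pi(w+\frac z2)}\,dw.
\end{equation}
Here $\beta\in(0,\frac\pi2)$ is any angle with $|\arg q+2\beta|<\frac\pi2$. The function $K$ is holomorphic for
\begin{equation}\label{Kdomain}
-\pi<\arg q<\tfrac\pi2,\qquad|\arg(1+y)|<\tfrac\pi{16}.
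\end{equation}
The choice $\beta=\frac\pi4$ shows that it is bounded when $\Im q<0$.

Let $K^-$ be the integral \eqref{Kdef} with $\beta=-\frac\pi8$. It is holomorphic for $-\frac\pi4<\arg q<\frac{3\pi}4$ and the same $y$. For $\frac\pi4<\arg q<\frac\pi2$, the residue theorem gives
\begin{equation}\label{Kres}
K(q,y)=K^-(q,y)+2i\sum_{n=0}^\infty(-1)^nw_n^2\,E\left(\frac{2\pi w_n^2}{(1+y)^2}\right)e^{-qw_n^2},\qquad w_n=n+\frac{1-z}2.
\end{equation}
The term $n=0$ is absent if $z=1$.

\subsubsection*{Step 2: localisation}
We have $q(\xi_0,y)=2\pi iP(y)$, where
\[
P(y)=\frac{\gamma-\psi(y)}{(1+y)^2},\qquad(1+y)^3P'(y)=\frac1y-y-2\log y-2\gamma.
\]
On $(0,\infty)$ the last expression has derivative $-(1+1/y)^2$ and decreases from $+\infty$ to $-\infty$. So $P$ has exactly one critical point $y_0>0$. It satisfies $P''(y_0)<0$ and $P(y_0)\ge P(1)>0$. Also $P(y)\to-\infty$ as $y\to0$, and $P(y)\to-\frac12$ as $y\to+\infty$.

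Let $\varrho\colon(0,\infty)\to[0,1]$ be smooth, compactly supported, and equal to $1$ on a neighbourhood of the set where $P\ge0$. Consider the paths
\[
y_\epsilon(x)=x-i\epsilon\varrho(x)P'(x),\qquad0<x<\infty.
\]
By Taylor's theorem,
\[
\Re q(\xi_0,y_\epsilon(x))=2\pi\epsilon\varrho(x)P'(x)^2\bigl(1+\OO(\epsilon)\bigr)
\]
uniformly in $x$. Fix $\epsilon>0$ so small that, for all parameters in $[0,\epsilon]$, the last factor is positive and the path stays in $|\arg(1+y)|<\frac\pi{16}$. For $\delta>0$ the quantity $q(\xi_0-\delta,y)=q(\xi_0,y)+2\pi\delta(1+y)^{-2}$ has positive real part on all these paths. By Cauchy's theorem, we may therefore integrate along $y_\epsilon$ in \eqref{LK} when $\xi=\xi_0-\delta$.

At every point of this path other than $y_0$, the value $q(\xi_0,y)$ lies in the sector \eqref{Kdomain}. Indeed, its real part is positive where $\varrho\ne0$, and it is on the negative imaginary axis where $\varrho=0$. Outside the support of $\varrho$, the function $P$ has a negative upper bound. There $\Im q(\xi,y)<0$ for all $\xi$ near $\xi_0$, so $K$ is bounded. It follows that, if $Y$ is any short arc of the path around $y_0$, the integral over the rest of the path is holomorphic near $\xi_0$.

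On $Y$ the value $q(\xi,y)$ is close to $p_0=2\pi iP(y_0)$, which lies on the positive imaginary axis. So \eqref{Kres} applies for small $\delta$, and the contribution of $K^-$ is holomorphic near $\xi_0$. Thus, for $\xi=\xi_0-\delta$,
\begin{equation}\label{Lloc}
L(\xi)=L_0(\xi)+4i\kappa\sum_{n=1}^\infty(-1)^nw_n^2\int_YE\left(\frac{2\pi w_n^2}{(1+y)^2}\right)\frac{e^{-w_n^2q(\xi,y)}}{y^{1/2}(1+y)^3}\,dy,
\end{equation}
where $L_0$ is holomorphic near $\xi_0$ and includes the term $n=0$.

\subsubsection*{Step 3: a Dirichlet series}
Since $P''(y_0)\ne0$, the Morse lemma with a parameter gives
\[
q(\xi,y)=p(\xi)+\sigma(\xi,y)^2
\]
near $(\xi_0,y_0)$. Here $p$ and $\sigma$ are holomorphic, $\sigma(\xi_0,y_0)=0$ and $\partial\sigma/\partial y\ne0$. We have $p(\xi_0)=p_0$ and $p'(\xi_0)=-2\pi(1+y_0)^{-2}$. So $p$ can serve as a local coordinate in place of $\xi$, and $\Re p(\xi_0-\delta)>0$ for small $\delta>0$.

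We take $Y$ short enough to lie in a coordinate disc for $\sigma$. When $\xi=\xi_0$, its image is a smooth arc through $\sigma=0$ on which $\Re\sigma^2>0$ for $\sigma\ne0$. Its endpoints therefore lie in opposite components of the set $\Re\sigma^2>0$, and they remain there for $\xi$ near $\xi_0$. Replace the arc by the two segments joining its endpoints to $0$, and apply Laplace's method. The factor $E$ in \eqref{Lloc} tends uniformly to $1$ as $n\to\infty$. We find that $L-L_0=T(p)$ for $\xi=\xi_0-\delta$, where
\[
T(p)=\sum_{n=1}^\infty(-1)^nw_nA_n(p)e^{-w_n^2p}.
\]
The functions $A_n$ are holomorphic in a fixed disc $\Delta$ centred at $p_0$. They converge uniformly there to
\[
A=\pm4i\kappa\sqrt\pi\left[\frac1{y^{1/2}(1+y)^3}\frac{\partial y}{\partial\sigma}\right]_{\sigma=0},
\]
which does not vanish. In particular, $T$ is holomorphic in $\Delta\cap\{\Re p>0\}$.

\subsubsection*{Step 4: the gaps}
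We finish with the localisation argument familiar from the theory of lacunary series. Suppose that $L$ continues analytically to a neighbourhood of $\xi_0$. By the identity theorem, $T$ then continues analytically to a neighbourhood of $p_0$, and so it is bounded near $p_0$. Choose a smooth function $\chi$, supported in a short interval around $\Im p_0$, such that $\int\chi(x)A(ix)\,dx\ne0$. The integrals
\[
\int\chi(x)T(\eta+ix)e^{iw_n^2x}dx=\sum_{j=1}^\infty(-1)^jw_je^{-\eta w_j^2}\int\chi(x)A_j(\eta+ix)e^{i(w_n^2-w_j^2)x}dx
\]
are then bounded uniformly in $n$ and in small $\eta>0$.

By Cauchy's estimates, the first two derivatives of the $A_j$ are uniformly bounded near $p_0$. Two integrations by parts show that the terms with $j\ne n$ contribute at most a constant multiple of
\[
\sum_{j\ne n}\frac{w_j}{(j-n)^2(w_j+w_n)^2}=\OO\Bigl(\frac1n\Bigr),
\]
uniformly in $\eta$. Letting $\eta\to0$, we conclude that $w_n\int\chi(x)A_n(ix)\,dx$ is bounded in $n$. This is impossible, because $w_n\to\infty$ and the integral has a non-zero limit. Hence $\xi_0$ is singular.

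\subsection{The point $-2\pi$}
Let $\arg\xi=-\pi$, and take $\varphi_2=\frac\pi2$ in \eqref{Bint}. The first and third integrals are holomorphic near $-2\pi$. We treat the second by means of \eqref{M}, as in Step 1. It follows that, up to a function holomorphic near $-2\pi$, the value of $B(\xi,z)$ for $-2\pi<\xi<0$ is
\begin{equation}\label{neg}
\frac1{2\pi i}\int_0^{-\infty}e^{\xi\tau}J_2(b,z)\,d\tau,\qquad b=i\rho,\quad\tau=-2\pi\rho^2.
\end{equation}
We have $E^{-1}D^-=ED^+-S$. Also $S(i\rho,z)\to C_0(z)$, by \eqref{CH} with $\varphi_2>\frac\pi2$. Thus \eqref{jumps} and \eqref{EE} give
\begin{equation}\label{J2asy}
e^{-2\pi\tau}J_2(i\rho,z)=(1+o(1))D^+(i\rho,z)-\tfrac12C_0(z)+o(1)\qquad(\rho\to+\infty).
\end{equation}
Write
\[
D^+(i\rho,z)=e^{2\pi iv_0^2-\pi i/8}\sum_{j\ge0}(-e^{2\pi iz})^jW(v_j),\qquad W(v)=e^{-2\pi iv^2}\Phi^+(i\rho,v).
\]
Then $W'/W=-(\frac12+2\pi iv^2)/(i\rho+v)$. Together with \eqref{Phibound}, this yields $\int_0^\infty|W'|\,dv=\OO(1)$ and $\int_0^\infty|W''|\,dv=\OO(\rho^{-1/3})$. Moreover, $W(v)\to1$ for fixed $v$.

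If $z\ne\pm\frac12$, two summations by parts give
\[
D^+(i\rho,z)\to\frac{e^{2\pi iv_0^2-\pi i/8}}{1+e^{2\pi iz}}=\frac{e^{\pi i(\frac12z^2+\frac38)}}{2\cos\pi z}.
\]
This number is not real, so \eqref{J2asy} has a non-zero limit. If $z=\pm\frac12$, then by dominated convergence
\[
\sum_{j\ge0}W(v_j)=\int_0^{+\infty}W(v)\,dv+\OO(1)\sim\rho^{1/3}\int_0^{+\infty}e^{-2\pi x^3/3}dx.
\]
So \eqref{J2asy} is asymptotic to a non-zero multiple of $\rho^{1/3}$. In both cases \eqref{neg} is unbounded as $\xi$ decreases to $-2\pi$. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{Recovery of the zeta function}\label{sec5}

We now prove Theorem \ref{thm3}. By Theorem \ref{thm2}, $S_\varepsilon=S(a+i\varepsilon,z)$. Let $s'$ and $\Theta'$ be the values of $s$ and $\Theta$ at $a'=a+i\varepsilon$. The points $x_j$ in \eqref{Sdef} become $n+i\varepsilon$ with $n=N+1+j$. Therefore
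\begin{equation}\label{Seps}
\frac{(-1)^{N-1}}{\sqrt{a'}}S_\varepsilon=e^{i\Theta'-\pi i\varepsilon^2}\sum_{n>N}\frac{e^{-2\pi n\varepsilon}}{(n+i\varepsilon)^{s'}}-e^{-i\Theta'+\pi i\varepsilon^2}\sum_{n=-\infty}^N\frac{e^{2\pi n\varepsilon}}{(n+i\varepsilon)^{1-s'}}.
\end{equation}
For $\nu$ in a compact subset of the strip $0<\Re\nu<1$,
\[
\sum_{n=1}^\infty\frac{e^{-2\pi n\varepsilon}}{(n\pm i\varepsilon)^\nu}=\zeta(\nu)+\Gamma(1-\nu)(2\pi\varepsilon)^{\nu-1}+\OO(\varepsilon).
\]
Indeed, replacing $n\pm i\varepsilon$ by $n$ costs $\OO(\varepsilon)$, and what remains is the expansion of the polylogarithm at $1$ \cite[25.12.12]{NIST}. Apply this with $\nu=s'$ to the first sum in \eqref{Seps}. Apply it with $\nu=1-s'$ to the terms $n<0$ of the second sum, in which $n+i\varepsilon=e^{\pi i}(|n|-i\varepsilon)$.

By \eqref{Theta}, the singular term $e^{i\Theta'}\Gamma(1-s')(2\pi\varepsilon)^{s'-1}$ from the first sum is equal to $e^{-i\Theta'}(i\varepsilon)^{s'-1}$. It cancels the term $n=0$ of the second sum, the factors $e^{\pm\pi i\varepsilon^2}$ causing an error $o(1)$. In the remaining terms we may replace $a',s',\Theta'$ by $a,s,\Theta$, at a cost of $\OO(\varepsilon^{1/2}|\log\varepsilon|)$. Since $e^{\pi i(s-1)}=-ie^{-\pi t}$, we arrive at
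\begin{align*}
\frac{(-1)^{N-1}}{\sqrt a}S_\varepsilon=\;&e^{i\Theta}\Bigl(\zeta(s)-\sum_{n=1}^Nn^{-s}\Bigr)-e^{-i\Theta}\sum_{n=1}^Nn^{s-1}\\
&+ie^{-\pi t-i\Theta}\Bigl(\zeta(1-s)+\frac{\Gamma(s)}{(2\pi\varepsilon)^s}\Bigr)+o(1).
\end{align*}
Multiply by $(1-ie^{-\pi t})^{1/2}$, and use \eqref{Thetatheta} together with $Z(t)=e^{i\theta}\zeta(s)=e^{-i\theta}\zeta(1-s)$. The two zeta terms combine to $(1-ie^{-\pi t})Z(t)+ie^{-\pi t}Z(t)=Z(t)$, and Theorem \ref{thm3} follows.

\section{Asymptotics of the late coefficients}\label{sec6}

To prove Theorem \ref{thm4}, we use \eqref{Cr} with $\varphi_2=\frac\pi2$, and move the second part of $J_3$ in \eqref{jumps} to the positive real axis. That part and $J_2$ are $\OO((1+|b|)e^{-4\pi^2|b|^2})$. The first part of $J_3$ contributes the complex conjugate of the contribution of $J_1$. Hence
\begin{equation}\label{CI}
C_r(z)=2\Re\bigl(I_r(z)+(-1)^rI_r(-z)\bigr)+\OO\left(\frac{\Gamma(\frac{r+1}2)}{(2\pi)^r}\right),
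\end{equation}
where
\[
I_r(z)=\frac1{2\pi}\int_0^{\infty e^{i\varphi_1}}b^{r-1}e^{-2\pi^2b^2}E(\tau)G(b,z)\,db.
\]
By Lemma \ref{lem1}, the path may be replaced by the segment $[0,i]$ followed by the half-line $i+[0,\infty)$. The segment contributes $\OO(1)$.

\begin{lemma}\label{lem3}
As $\Re b\to+\infty$ with $\Im b=1$, we have $G(b,z)=G_0(b,z)+\OO(1/|b|)$ uniformly in $z$, where
\[
G_0(b,z)=\frac1{i\sqrt2}\sum_{m=0}^\infty(-1)^{m(m-1)/2}e^{\pi i(2m+1)(2b+z/2)}.
\]
\end{lemma}

\begin{proof}
The substitution $v=b(y-1)$ gives $G=\kappa\int\Phi^+(b,v)\sec\pi(2b+v+\frac z2)\,dv$. Deform the path so that it runs horizontally from $-b$ to $-1-i$ and then along $\omega\mathbb R$ to $\infty\omega$. On this path $\Im(2b+v)\ge1$, so the secant is bounded.

On the slanted part $\Re(v/b)\ge-1$. Thus $\Re h(v/b)\ge\frac12$ by \eqref{hdef}, and $\Phi^+=\OO(e^{-\pi|v|^2})$. On the horizontal part, $x=b+v$ runs over $(0,X]$ with $X=\Re b-1$. There \eqref{Phix} gives
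\[
|\Phi^+(b,v)|=|\Phi^+(b,-1-i)|\,(x/X)^{4\pi\Re b-1/2}=\OO\bigl(e^{-4\pi(X-x)}\bigr).
\]
Finally, $\Phi^+=e^{2\pi iv^2}\bigl(1+\OO((|v|+|v|^3)/|b|)\bigr)$ for $|v|\le|b|^{1/4}$.

So, with an error $\OO(1/|b|)$, we may replace $\Phi^+$ by $e^{2\pi iv^2}$ and prolong the path to $-\infty-i$. The lemma now follows from
\[
\sec w=2\sum_{m=0}^\infty(-1)^me^{i(2m+1)w}\quad(\Im w>0),\qquad\int e^{2\pi iv^2+\pi i(2m+1)v}dv=\frac\omega{\sqrt2}e^{-\pi i(2m+1)^2/8}.\qedhere
\]
\end{proof}

Put $b_0=\sqrt r/(2\pi)$. The function $r\log x-2\pi^2x^2$ has its maximum at $x=b_0$, and its second derivative is at most $-4\pi^2$. Hence, for $\Im b=1$,
\[
|b^re^{-2\pi^2b^2}|=e^{4\pi^2}|b|^re^{-2\pi^2|b|^2}\le e^{4\pi^2}b_0^re^{-r/2}e^{-2\pi^2(|b|-b_0)^2}.
\]
It follows that only the range $b=b_0+w$, $|w|\le r^{1/8}$, matters. In this range
\[
b^{r-1}e^{-2\pi^2b^2}E(\tau)=b_0^{r-1}e^{-r/2}e^{-4\pi^2w^2}\bigl(1+\OO(|w|^3r^{-1/2})\bigr).
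\]
Apply Lemma \ref{lem3}, and integrate $G_0$ term by term using
\[
\int_{i+\mathbb R}e^{-4\pi^2w^2+2\pi i(2m+1)w}dw=\frac{e^{-(m+\frac12)^2}}{2\sqrt\pi}.
\]
By Stirling's formula, $b_0^{r-1}e^{-r/2}=\sqrt\pi\,\Gamma(r/2)(\pi\sqrt2)^{-r}(1+\OO(1/r))$. Therefore
\[
I_r(z)=\frac{\Gamma(r/2)}{4i(\pi\sqrt2)^{r+1}}\left(\sum_{m=0}^\infty(-1)^{m(m-1)/2}e^{-(m+\frac12)^2}e^{i(2m+1)(\sqrt r+\pi z/2)}+\OO(r^{-1/2})\right).
\]
Substitution into \eqref{CI} gives Theorem \ref{thm4}.

\end{document}
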